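\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\cF}{\mathcal F}
\newcommand{\mC}{\mathbb C}
\newcommand{\mP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\im}{\operatorname{im}}
\newcommand{\hh}{\mathsf h}
\newcommand{\vv}{\mathsf v}

\begin{document}
\title{Smooth components of Springer fibres in types B, C and D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all nilpotent elements of the orthogonal and symplectic Lie algebras for which every irreducible component of the Springer fibre is smooth, and all those for which every component is an iterated $\mP^1$-bundle. This gives the exact range of a theorem of Ehrig and Stroppel on two-row Springer fibres, and is the counterpart in types B, C and D of the Fresse--Melnikov classification. The existence of singular components is traced back to twelve Jordan types. The main tool for proving smoothness is a description of flags as paths in a tree with an involution.
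\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space with a non-degenerate symmetric or skew-symmetric form, and let $N$ be a nilpotent element of Jordan type $\la$ in the corresponding orthogonal or symplectic Lie algebra. The Springer fibre $\cF_N$ is the variety of $N$-stable full isotropic flags. Spaltenstein \cite{Sp} and van Leeuwen \cite{vL} labelled its irreducible components by signed domino tableaux. This paper decides for which $\la$ all these components are smooth.

In type A the answer is known. After work of Vargas \cite{Va} and Fung \cite{Fu}, Fresse and Melnikov \cite{FM1} proved that all components are smooth exactly for the types $(a,1^r)$, $(a,b)$, $(a,b,1)$ and $(2,2,2)$. In type D, Ehrig and Stroppel \cite[Theorem A]{ES} proved that the components are iterated $\mP^1$-bundles when $\la$ has two rows. Wilbert \cite{Wi} identified the two-row fibres of type C with those of type D, and Im, Lai and Wilbert \cite{ILW} gave equations for their components. For arbitrary $\la$ at least one component is smooth \cite{FM2}. The minimal and the minimal special orbits were studied in \cite{DG} and \cite{Ki}, and Perrin and Smirnov \cite{PS} showed that the components are normal when $N^2=0$ in type D. To our knowledge no classification was available outside type A. Our main result is the following.

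\begin{itheorem}\label{A}
All irreducible components of $\cF_N$ are smooth if and only if $\la$ has one of the following forms, where $r\geq0$.
\begin{enumerate}[\rm(1)]
\item In the orthogonal case:
\[(a,1^r),\quad (a,b),\quad (a,b,1),\quad (a,b,1,1),\quad (a,2,2),\quad (a,3,3),\quad (2,2,2,2).\]
\item In the symplectic case:
\[(a,1^r),\quad (a,2,1^r),\quad (a,b),\quad (a,b,1,1),\quad (a,2,2),\quad (3,3,2).\]
\end{enumerate}
\end{itheorem}

The stronger conclusion of \cite[Theorem A]{ES} also holds beyond two rows. A \emph{$\mP^1$-tower} is a variety obtained from a point by a sequence of smooth projective morphisms with fibre $\mP^1$.

\begin{itheorem}\label{B}
All irreducible components of $\cF_N$ are $\mP^1$-towers if and only if $\la$ has at most two rows, or is $(a,b,1)$ or $(a,1,1,1)$ in the orthogonal case, or is $(a,1,1)$ in the symplectic case.
\end{itheorem}

The remaining Jordan types are governed by finitely many examples. By a \emph{move} we mean the removal of a domino from a Young diagram which leaves a Jordan type of the same kind, orthogonal or symplectic.

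\begin{itheorem}\label{C}
The fibre $\cF_N$ has a singular component if and only if $\la$ can be reduced by moves to one of
\begin{align*}
&(2,2,1^3),\ (2,2,1^4),\ (3,2,2,1),\ (3,2,2,1,1),\ (3,3,2,2),\ (4,4,3),\ (5,4,4)
\end{align*}
in the orthogonal case, or to one of
\[(2,2,2,1,1),\ (2,2,2,2),\ (3,3,1^4),\ (4,4,2),\ (4,3,3)\]
in the symplectic case.
\end{itheorem}

\begin{icorollary}\label{D}
The smallest dimension of a singular component of a Springer fibre is $5$ in type {\rm B} and $4$ in types {\rm C} and {\rm D}.
\end{icorollary}

In type A this dimension is $6$, see \cite{FM1}. The four-dimensional example in $\mathfrak{sp}_{10}$, of type $(4,4,2)$, is not even normal.

The strategy of propagating singularities from a few small shapes is that of \cite{FM1}, and Lemma~\ref{closed}(1) is the analogue of their inductive criterion. Viewing flags as paths in a building follows the type A picture of Fontaine, Kamnitzer and Kuperberg \cite{FKK}. We claim no novelty for the individual examples with $N^2=0$, for which compare \cite{DG,PS}. The exceptional Lie algebras are not treated here.

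\subsection*{Plan of the paper}
Section~\ref{S2} fixes notation and proves three reduction lemmas. Section~\ref{S3} describes two-row components by paths in a tree. Section~\ref{S4} uses this to treat the shapes $(a,b,1)$ and $(a,b,1,1)$, and Section~\ref{S5} deals with the other smooth shapes. Section~\ref{S6} constructs the singular components, and Section~\ref{S7} completes the proofs.

\section{Algebraic Springer fibres and domino moves}\label{S2}

\subsection{Conventions}
We work over $\mC$. Let $\beta$ be the form on $V$, let $Z$ be the centraliser of $N$ in the isometry group, and let $Z^\circ$ be its identity component. A point of $\cF_N$ is a chain $0=F_0\subset F_1\subset\dots\subset F_n$ of isotropic $N$-stable subspaces with $\dim F_i=i$ and $n=\lfloor \dim V/2\rfloor$. In type D this variety consists of two copies of the usual Springer fibre. They are exchanged by passing to the \emph{companion flag}, in which only $F_n$ is changed. For an isotropic $N$-stable subspace $U$ we put $V_U=U^\perp/U$. The Jordan type of $N$ on $V_U$ is called the \emph{type} of $U$.

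\begin{definition}
An integer is \emph{single} if it is odd in the orthogonal case, or even in the symplectic case. Otherwise it is \emph{paired}. The Jordan types are the partitions in which paired parts have even multiplicity. The \emph{moves} are the following.
\begin{itemize}
\item[$\hh_j$:] replace a single part $j\geq2$ by $j-2$, provided $j-1$ is not a part;
\item[$\vv_j$:] replace two parts $j,j$ by $j-1,j-1$.
\end{itemize}
We call $\la$ \emph{smooth} if all components of $\cF_N$ are smooth.
\end{definition}

The space $K_j=\ker N\cap\im N^{j-1}$ carries the form
\[\beta_j(N^{j-1}u,N^{j-1}v)=\beta(u,N^{j-1}v).\]
It has radical $K_{j+1}$, and is symmetric for single $j$ and alternating for paired $j$. Let $o(\la)$ be the number of odd parts and put
\[
d(\la)=\tfrac12\Big(\sum_i(i-1)\la_i\mp\lfloor o(\la)/2\rfloor\Big),
\]
with the minus sign in the orthogonal case. We use the following standard facts, see \cite[II.1 and II.6]{Sp} and \cite[Sections 2.3 and 3.2]{vL}.

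\begin{prop}\label{known}
\begin{enumerate}[\rm(1)]
\item The variety $\cF_N$ has pure dimension $d(\la)$.
\item Let $\la\to\mu$ be the move $\hh_j$ (resp.\ $\vv_j$). The lines of type $\mu$ are the lines in $K_j$, not in $K_{j+1}$, which are non-isotropic (resp.\ isotropic) for $\beta_j$. They form one $Z$-orbit, of dimension $d(\la)-d(\mu)$.
\item For a general flag in a component $X$, the types of $F_0,F_1,\dots,F_n$ arise by successive moves.
\end{enumerate}
\end{prop}

This sequence of moves is the \emph{word} of $X$; it is the domino tableau of $X$ read backwards. The flags with a given word form an iterated bundle. So for a general flag of $X$ each line $F_{i+1}/F_i$ is general in a component of the orbit described in (2).

Suppose that $NF_j\subset F_i$ on $X$. Changing the spaces strictly between $F_i$ and $F_j$ does not leave $\cF_N$, hence does not leave $X$. We call these spaces \emph{free}. In the same way all spaces after $F_i$ are free if $NF_i^\perp\subset F_i$, up to the choice of a connected component in type D. Forgetting free spaces is a bundle of flag varieties, so it does not affect smoothness.

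\subsection{Three reduction lemmas}

\begin{lemma}\label{closed}
\begin{enumerate}[\rm(1)]
\item If $\la$ is smooth and $\la\to\mu$ is a move, then $\mu$ is smooth.
\item Let $X$ be a component on which $F_r\subset\ker N$ and $F_r$ stays in a closed $Z^\circ$-orbit. If the type of $F_r$ is smooth, then $X$ is smooth.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a line $F_1$ of type $\mu$ and a component $X'$ of the Springer fibre of $V_{F_1}$, viewed inside $\cF_N$. By Proposition~\ref{known} the closure $X$ of $Z^\circ X'$ has dimension $d(\la)$, so it is a component. The part of $X$ over $Z^\circ F_1$ is open and is a homogeneous bundle. Hence its fibre is smooth, and $X'$ is an irreducible component of this fibre.

(2) Here $X$ is a homogeneous bundle over the orbit, and the stabiliser is parabolic, hence connected. So the fibre is a single irreducible component of the product of the flag variety of $F_r$ with the Springer fibre of $V_{F_r}$.
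\end{proof}

\begin{lemma}\label{bertini}
Assume $\la_1\geq\max(\la_2+2,3)$, and let $\ell$ be the line $\im N^{\la_1-1}$. Assume that $\mu=(\la_1-2,\la_2,\dots)$ is smooth. If $\ell\subset F_r\subset\ker N$ on a component $X$ for some $r$, then $X$ is smooth.
\end{lemma}

\begin{proof}
The endomorphism $N'$ induced on $V_\ell$ has type $\mu$, and $d:=d(\la)=d(\mu)$. Choose $v$ with $\beta(v,N^{\la_1-1}v)\neq0$, and let $v'\in V_\ell$ be the image of $Nv$. Then $\ker N/\ell$ is the hyperplane of $\ker N'$ on which $\beta(v',\cdot)$ vanishes.

The linear forms on $\ker N'$ are the $\beta(u,\cdot)$ with $u\in V_\ell/\im N'$. Every $u$ with $\beta(u,N'^{\,\la_1-3}u)\neq0$, in particular $v'$, generates a non-degenerate Jordan block whose orthogonal complement has type $(\la_2,\la_3,\dots)$. Any two such blocks are conjugate under the centraliser of $N'$. So our hyperplane lies in a dense orbit and may be treated as general.

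Let $S$ be the variety of partial flags $F'_{r-1}\subset F'_r\subset\cdots$ of isotropic $N'$-stable subspaces with $N'F'_{r-1}=0$. Adding an arbitrary flag in $F'_{r-1}$ gives a point of $\cF_{N'}$. Hence the components of $S$ have dimension at most $d-\binom{r-1}2$, and those of this dimension are smooth.

Forgetting the free spaces $F_1,\dots,F_{r-1}$ maps $X$ onto a variety $\overline X$ of dimension $d-\binom r2$. It embeds in $S$ by $F'_{i-1}=F_i/\ell$. Its image lies in the zero locus of a general section of $(F'_{r-1})^*$, a bundle of rank $r-1$ generated by $(\ker N')^*$. By Kleiman's theorem \cite{Kl}, on each component of $S$ this zero locus is empty or of codimension $r-1$, and it is smooth if the component is. Comparing dimensions, $\overline X$ is a component of such a smooth zero locus.
\end{proof}

The last lemma uses the column removal of Kraft and Procesi \cite{KP}.

\begin{lemma}\label{column}
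If an orthogonal partition $(a,b,c)$ with $c\geq1$ is smooth, then so is the symplectic partition $(a-1,b-1,c-1)$.
\end{lemma}

\begin{proof}
The space $\im N$ carries the symplectic form $\omega(Nu,Nv)=\beta(u,Nv)$, and $N$ acts on it with type $(a-1,b-1,c-1)$. An $N$-stable Lagrangian $U\subset\im N$ satisfies $U^\perp=N^{-1}U$ in $V$. So $U$ is isotropic in $V$ of type $(1,1,1)$, and its maximal isotropic extensions form a smooth conic. Each component for $\im N$ thus gives a smooth conic bundle inside $\cF_N$. It is a component, since $d(a,b,c)=d(a-1,b-1,c-1)+1$.
\end{proof}

\section{Two-row components and paths in a tree}\label{S3}

We rederive the description of two-row components from \cite{ES,ILW} in the form needed later. Let $W$ be an orthogonal or symplectic space of dimension $2n$ on which $N$ has type $(a,b)$. We write $G_\bullet$ for flags in $W$.

\subsection{The tree}
Let $\Lambda=\mC[[t]]^2\subset\mC((t))^2$, and let the bar denote the involution $t\mapsto-t$. Put
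\[h(x,y)=t^ax_1\bar y_1+t^bx_2\bar y_2\qquad\text{or}\qquad h(x,y)=t^a(x_1\bar y_2-x_2\bar y_1),\]
the second when $a=b$ is paired. Let $\vee$ denote duality of lattices for $h$. Then $W\cong\Lambda^\vee/\Lambda$, with $N=t$ and $\beta=\operatorname{Res}h$. Stable subspaces correspond to lattices between $\Lambda$ and $\Lambda^\vee$, and $\perp$ corresponds to $\vee$.

The homothety classes of lattices are the vertices of the Bruhat--Tits tree, on which $\vee$ acts as an involution. The neighbours of the class of $G$ are given by the lines in the plane $t^{-1}G/G$. A flag $G_\bullet$ defines a path $x_0,\dots,x_n$. If $G_i$ has type $(a',b')$, then $x_i$ has distance $(a'-b')/2$ from the fixed subtree. We call this distance its \emph{height}.

At a fixed vertex, of type $(c,c)$, the involution acts on the neighbours by orthogonal complement for a non-degenerate form on the plane. If $c$ is paired, the form is alternating and all neighbours are fixed; we call the vertex \emph{wide}. If $c$ is single, exactly two neighbours are fixed; we call the vertex \emph{narrow}. The two kinds alternate along the fixed subtree.

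Let $X_0$ be a component. By Proposition~\ref{known}, step $i$ of its general path, from $x_{i-1}$ to $x_i$, is of one of four kinds.
\begin{itemize}
\item An \emph{up step} (a move $\hh$ in the second row) goes to a general neighbour and raises the height.
\item A \emph{down step} (a move $\hh$ in the first row) lowers the height. Either it retraces the edge of an earlier up step, or $x_i$ is a constant vertex on the geodesic from $x_0$ to the fixed subtree.
\item A \emph{wide step} (a move $\vv$ at a wide vertex) goes to a general neighbour.
\item A \emph{narrow step} (a move $\vv$ at a narrow vertex) goes to a wide neighbour. If no wide vertex was visited before, $x_i$ is constant. Otherwise the step goes \emph{back} to the last wide vertex, or \emph{forward} to the other wide neighbour.
\end{itemize}
Up steps and wide steps are called \emph{free}. Consider all paths which obey the same rules at the other steps, with an arbitrary choice at each free step. They form a $\mP^1$-tower with one stage for each free step. It contains $X_0$ and has the same dimension, so it equals $X_0$.

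We say that there is a \emph{return at $j$} if $x_j=x_{j-2}$ on $X_0$, that is, $G_j=t^{-1}G_{j-2}$. In that case step $j-1$ is free and no later rule involves $x_{j-1}$, so this stage can be omitted from the tower. The first down step after an up step is always a return. A path without backtracking in a tree is a geodesic. Hence $G_p/G_k$ is generically cyclic if there is no return at any of $k+2,\dots,p$.

\subsection{Normal crossings}
Let $L_i=t^{-1}G_{i-1}/G_i$. These are line bundles, and inclusion of lattices gives maps $c_i\colon L_i\to L_{i+1}$. The zero scheme $C_i$ of $c_i$ is the locus where the two lines $L_i$ and $G_{i+1}/G_i$ in $t^{-1}G_i/G_i$ agree. This is the locus $x_{i-1}=x_{i+1}$.

\begin{lemma}\label{snc}
Suppose there is no return at any of $k+2,\dots,p$.
\begin{enumerate}[\rm(1)]
\item The $C_i$ with $k<i<p$ are smooth or empty, and their sum has simple normal crossings.
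\item Suppose also that $p>k$, that step $p$ is a down step, and that $G_p$ has orthogonal type $(1,1)$. Then the same holds after adding the zero divisor of the quadratic form $q$ induced by $\beta$ on $L_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices $x_k,\dots,x_p$ of a general path are distinct. Suppose that neither $x_{i-1}$ nor $x_{i+1}$ is first reached by a free step from the vertex $x_i$. Then either both are constant, or they are the two wide neighbours of a narrow vertex. In both cases $C_i$ is empty.

Otherwise let $s$ be the last free step from the vertex $x_i$ which first reaches one of the two. The other one depends only on stages before $s$. So $C_i$ is the pull-back of a section of the $\mP^1$-bundle at stage $s$. Different $i$ give different stages, which proves (1).

In (2), $q$ vanishes where $x_{p-1}$ is a wide neighbour of $x_p$. If $x_{p-1}$ is constant, this never happens. Otherwise $x_{p-1}$ is first reached by an up step from the vertex $x_p$. Then $\{q=0\}$ is the pull-back of an \'etale double section of that stage, which is not used by any $C_i$.
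\end{proof}

\section{Two rows with a longer first column}\label{S4}

\begin{prop}\label{plus}
The orthogonal partitions $(a,b,1)$ and $(a,b,1,1)$, and the symplectic partitions $(a,b,1,1)$, are smooth.
\end{prop}

Write $V=W\oplus M$ orthogonally, with $W$ as in Section~\ref{S3} and $NM=0$. In this section $\dim W=2n$, so flags in $V$ have length $n$ or $n+1$. Let $X$ be a component, and let move $k+1$ be the first $\vv_1$ in its word. The earlier moves use lines in the image of $N$. Hence $G_i:=F_i$ lies in $W$ for $i\leq k$, and these spaces follow the rules of Section~\ref{S3}. Let $(a',b')$ be the generic type of $G_k$ in $W$; we have $b'\geq1$.

If $a'=b'=1$, all spaces after $F_k$ are free, so $X$ is a bundle of flag varieties over a tower. We assume from now on that $a'>1$.

\subsection{The general flag}
For a general flag in $X$,
\[F_{k+1}=G_k+\langle y\rangle,\qquad y=w+m,\quad w\in t^{-1}G_k/G_k,\quad 0\neq m\in M.\]

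Suppose first that $b'\geq2$. Then $\dim M=2$, and $w$ and $m$ are isotropic. Choose an isotropic $m'\in M$ with $\beta(m',m)=1$. The map $v\mapsto v-\beta(v,w)m'$ is an isometry from $W_{G_k}$ onto $V_{F_{k+1}}$ which commutes with $N$. It transports the rest of $F_\bullet$ to a continuation $G_\bullet$ of $G_1,\dots,G_k$. The word of $G_\bullet$ is that of $X$ with move $k+1$ omitted. Thus $G_\bullet$ is general in a two-row component, and $w$ and $m$ are general, except that $\langle m\rangle$ is constant in the orthogonal case. Whenever $i\geq k$ and $G_i\perp w$ we have
\begin{equation}\label{general}
F_{i+1}=G_i+\langle y\rangle .
\end{equation}
We distinguish three cases. In each we define an index $p$ and a $\mP^1$-tower $Y$, with \eqref{general} valid for $k\leq i\leq p$.

\emph{Case I: $b'\geq2$, and $G_\bullet$ has a return at some $j\geq k+2$.} Take the first such $j$ and put $p=j-2$. Then $w\in G_j$. So \eqref{general} holds for all $i\geq k$, and $F_{i+1}=G_i\oplus\langle m\rangle$ for $i\geq j$. The space $F_j$ is free, because $NF_{j+1}=G_{j-2}\subset F_{j-1}$. Let $Y$ be the tower of the $G_i$ with $i\neq j-1$, together with the line $\langle m\rangle$. If $p=k$, forgetting $F_j$ leaves the $\mP^2$-bundle $\mP(t^{-1}G_k/G_k\oplus\langle m\rangle)$ over $Y$, and we are done. So we assume $p>k$.

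\emph{Case II: $b'\geq2$, and there is no such return.} After step $k$ there is no up step, so the path ends with $b'\geq2$ steps in the fixed subtree. In the orthogonal case the last step is a forward step. The companion flag then has a return at $n$, so $X$ is isomorphic to a component from Case I. We may therefore assume that $V$ is symplectic. Put $p=n-1$; the vertex $x_p$ is wide. Since $G_n/G_k$ is cyclic, $G_p=NG_n+G_k$ is orthogonal to $w$. The space $F_{n+1}$ is free. Let $Y$ be the tower of $G_1,\dots,G_p$.

\emph{Case III: $b'=1$.} Then $V$ is orthogonal, and after move $k+1$ the first row is shortened until it has length one. Put $p=n-1$, and continue $G_k$ by down steps to $G_p$. Then \eqref{general} holds for $k\leq i\leq p$, where $y$ is a general isotropic vector in $t^{-1}G_k/G_k\oplus M$. If $\dim M=2$, the space $F_{n+1}$ is a regular function of $F_n$ on $X$. Let $Y$ be the tower of $G_1,\dots,G_p$.

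In all three cases $F_{k+1}$ is free, since $NF_{k+2}\subset F_k$. Let $\overline X$ be obtained from $X$ by forgetting $F_{k+1}$, and also $F_j$ in Case I and $F_{n+1}$ in Cases II and III. It remains to show that $\overline X$ is smooth.

\subsection{Proof of Proposition~\ref{plus}}
For $k<i\leq p$ the line $y_i=F_{i+1}/G_i$ of a general flag lies in $L_i\oplus M$, and
\begin{equation}\label{chain}
(c_i\oplus\mathrm{id})(y_i)\subset y_{i+1}\qquad(k<i<p).
\end{equation}
Let $Q\to Y$ be the variety swept out by $y_p$. It is $\mP(L_p\oplus\langle m\rangle)$ in Case I and $\mP(L_p\oplus M)$ in Case II. In Case III it is a component of the variety of isotropic lines in $L_p\oplus M$. Trivialise the $L_i$ locally, write $y_p=[z:m]$, and put $D=\{z=0\}$.

\emph{Step 1: $Q$ is smooth, and $D+\sum_{k<i<p}C_i$ has simple normal crossings on $Q$.} In Cases I and II this follows from Lemma~\ref{snc}(1), as $D$ is a hyperplane subbundle of a projective bundle. In Case III the equation of $Q$ is
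\[qz^2+\beta(m,m)=0.\]
Where $m\neq0$, both $Q$ and $D$ are smooth over $Y$. Where $m=0$ we may take $z=1$, and the equation eliminates $q$. By Lemma~\ref{snc}(2), $q$ and those $c_i$ which vanish at the given point are part of a coordinate system on $Y$. This proves the assertion.

\emph{Step 2: a smooth model.} By \eqref{chain} we have generically
\[y_i=[\,z:c_ic_{i+1}\cdots c_{p-1}m\,].\]
Let $\widetilde X$ be the closure of the graph of $(y_{k+1},\dots,y_{p-1})$ over $Q$. Away from $D$ these maps are regular. Near $D$ the vector $m$ does not vanish, so we are taking the graph of the maps $[z:c_i\cdots c_{p-1}]$ to $\mP^1$.

The graph for $i=p-1$ is the blow-up of the smooth centre $z=c_{p-1}=0$. In the chart $c_{p-1}=zu$ all the other maps are regular. In the chart $z=z'c_{p-1}$ they become $[z':c_i\cdots c_{p-2}]$, and $z',c_{k+1},\dots,c_{p-2}$ again define a divisor with simple normal crossings. By induction $\widetilde X$ is smooth.

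\emph{Step 3: the surjection $\widetilde X\to\overline X$ is an isomorphism.} It suffices to recover the point of $Y$ from $F_\bullet$ by regular functions, locally on $\overline X$. For $i\leq k$ we have $G_i=F_i$. In Case I we have $\langle m\rangle=F_{j+1}\cap M$, and $G_i=F_{i+1}\cap W$ for $i\geq j$. For $k<i\leq p$ we use induction on $i$.

If step $i$ is not free, $G_i$ is a regular function of the earlier spaces. If step $i$ is free, we are not in Case III, and step $i+1$ is not a return. So there are two possibilities.

Step $i+1$ may be an up step. Then we are in Case I, and this step is retraced by a down step $l\geq j$. Hence $G_i=t^{(l-i)/2}G_l$.

Otherwise step $i$ is a wide step and step $i+1$ is a forward step. Here $i<p$, because step $p+1$ is free in Case I and $x_p$ is wide in Case II. Since $x_{i-1}\neq x_{i+1}$ everywhere, $c_i$ is invertible. On the open set where $F_{i+1}\not\subset W$ we have $G_i=F_{i+1}\cap W$. On the open set where the projection $F_{i+2}\to W$ is injective, its image is $t^{-1}G_i$. These two sets cover $\overline X$. Indeed, if $F_{i+1}\subset W$, then $y_i=L_i$, and \eqref{chain} gives $y_{i+1}=L_{i+1}$.

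Thus $\overline X\cong\widetilde X$ is smooth. \qed

\begin{ex}
Take the orthogonal type $(3,3,1,1)$ and a word beginning with $\hh_3\vv_1$. We are in Case III with $k=1$, $p=2$ and $Y=\mP^1$. The form $q$ has two zeros, so $Q$ is a conic bundle with two singular fibres. The component is a $\mP^1$-bundle over this surface.
\end{ex}

\section{Hooks and three-row shapes}\label{S5}

When the first row, of length $a$, is strictly the longest, we put $\ell=\im N^{a-1}$. The first move $\hh_a$ in that row then gives $F_{i+1}=F_i+\ell$. Throughout, $K=\ker N$.

\subsection{Hooks}

\begin{prop}\label{hooks}
All partitions $(a,1^r)$ are smooth, and so are the symplectic partitions $(a,2,1^r)$ and the orthogonal partition $(2,2,2,2)$.
\end{prop}

\begin{proof}
Consider the first two families, and let the word begin with exactly $s$ moves $\vv_1$. Inductively $F_s\subset K$ and $F_s\cap\im N=0$ for a general flag, so $F_{s+1}\subset N^{-1}F_s=K$.

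If $a\geq3$, the word continues with $\hh_a$ or with $\hh_2\hh_a$. In both cases $\ell\subset F_i\subset K$ for some $i$, and Lemma~\ref{bertini} applies by induction on $a$. For $a=1$ we have $N=0$.

Let $a=2$, so that $V$ is symplectic. If the word continues with horizontal moves, then $\im N\subset F_n\subset K$ and all other spaces are free. The component is then a bundle of flag varieties over the Lagrangian Grassmannian of $K/\im N$. Otherwise $\la=(2,2,1^r)$ and the next move is $\vv_2$. Then $U\subset F_{s+1}\subset K$, where $U$ is one of the two $\beta_2$-isotropic lines of $\im N$. Since $NU^\perp\subset U$, all other spaces are free. The possible $F_{s+1}/U$ are the isotropic subspaces of $V_U$ contained in the hyperplane $K/U$. All hyperplanes of a symplectic space are conjugate, so these form a smooth variety by Kleiman's theorem.

For the orthogonal type $(2,2,2,2)$ the line $F_1$ runs through the closed orbit $\mP(K)$ and has type $(2,2,1,1)$. Apply Lemma~\ref{closed}(2) and Proposition~\ref{plus}.
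\end{proof}

\subsection{The orthogonal shapes $(a,2,2)$}
Let $u_1,\dots,u_a$ be a basis of the long block, with $Nu_i=u_{i-1}$ and $\ell=\langle u_1\rangle$. Write the complement as $\mC^2\otimes M$ for a symplectic plane $M$. Each $m\in M$ gives vectors $m_1,m_2$ with $Nm_2=m_1$.

Let $F_1=\langle su_1+m_1\rangle$ with $m\neq0$. On $N^{-1}F_1=K+\langle su_2+m_2\rangle$ the form has rank two and radical $\langle u_1,m_1\rangle$. So this space contains exactly two isotropic subspaces of dimension three. One is $K$; call the other $\Phi(F_1)$. It satisfies $N\Phi(F_1)=F_1$. Let $\Sigma_a$ be the closure of the set of pairs $(F_1,\Phi(F_1))$.

\begin{lemma}\label{sigma}
The surface $\Sigma_a$ is $\mP(K)$ for $a=3$, and the blow-up of $\mP(K)$ at $\ell$ for $a\geq5$. The projection to $\Phi$ is a closed embedding.
\end{lemma}

\begin{proof}
For $a\geq5$, the blow-up consists of the pairs formed by a line $\langle m\rangle\subset M$ and $F_1=\langle su_1+s'm_1\rangle$. We have $\Phi=\langle u_1,m_1,su_2+s'm_2\rangle$. Conversely $F_1=N\Phi$ and $\langle u_1,m_1\rangle=\Phi\cap K$.

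For $a=3$ only the point $\ell$ needs attention. Near it write $F_1=\langle u_1+m_1\rangle$ and put $g=u_2+m_2$, so that $\beta(g,g)=\beta(u_2,u_2)\neq0$. Then $\Phi$ is the image of $K$ under the reflection in $g$:
\[\Phi=\langle u_1\rangle+\Big\{m'_1-\tfrac{2\beta(m'_1,m_2)}{\beta(u_2,u_2)}\,g\ \Big|\ m'\in M\Big\}.\]
This is regular at $m=0$, where it equals $K$. The coefficients of $u_2$ recover $m$ linearly.
\end{proof}

\begin{prop}\label{a22}
The orthogonal partitions $(a,2,2)$ are smooth.
\end{prop}

\begin{proof}
We use induction on $a$. The word begins with $\hh_a$, $\vv_2\hh_a$ or $\vv_2\vv_1\hh_a$. In the first two cases Lemma~\ref{bertini} applies if $a\geq5$. If $a=3$, the first case does not occur. In the second, $F_2$ runs through the closed orbit of planes between $\ell$ and $K$, and Lemma~\ref{closed}(2) applies.

In the third case $F_3=K$ or $F_3=\Phi(F_1)$. If $F_3=K$, the component is the flag variety of $K$. Otherwise $F_2$ is free, and $F_i=\langle u_1,\dots,u_{i-2},m_1,m_2\rangle$ for $i\geq4$. So the component is a $\mP^1$-bundle over $\Sigma_a$.
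\end{proof}

\subsection{The orthogonal shapes $(a,3,3)$}

\begin{prop}\label{a33}
The orthogonal partitions $(a,3,3)$ are smooth.
\end{prop}

\begin{proof}
We use induction on $a$. If $a=3$ and the word begins with $\vv_3$ or $\hh_3\vv_3$, then $F_1$ is a point of the conic $\beta_3=0$ in $\mP(K)$, or $F_2$ is a tangent line to it. Their types are $(3,2,2)$ and $(2,2,1)$, so Lemma~\ref{closed}(2) applies. If $a\geq5$ and one of the first two moves is $\hh_a$, then Lemma~\ref{bertini} applies. Two beginnings remain.

\emph{The word begins with $\hh_3\hh_3$.} Then $F_2$ is a general plane in $K$, of type $(a,1,1)$. The space $K$ has type $(a-2,1,1)$, so the Springer fibre of $V_K$ is a union of smooth curves by Proposition~\ref{hooks}. If the next move is $\hh_a$, then $F_3=K$, and $X$ is the product of one of these curves with the flag variety of $K$.

Otherwise the word continues with $\vv_1\hh_a$, and $F_4=F_3+K$. Then $(F_4/K,F_5/K,\dots)$ lies on one of these curves. The plane $F_2$ lies between the line $NF_4$ and $K$, and $F_1,F_3$ are free. These conditions define a smooth variety of dimension $4=d(\la)$, which must be $X$.

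\emph{The word begins with $\vv_3\vv_2$, and $a\geq5$.} Then $F_1$ is a general line in $U$, one of the two $\beta_3$-isotropic planes of $K$. The space $V_U$ has type $(a-2,2,2)$ and kernel $L=N^{-1}U/U$. Let $\ell'=N^{-1}\ell/K\cong\langle u_2\rangle$, viewed as the distinguished line of $L$ given by the long block of $V_U$. The map $N\colon L\to U$ is onto, with kernel $\kappa=K/U\neq\ell'$. For a general flag put $E=F_2+\ell$. Then $E/U$ is a general point of $\mP(L)$, and $F_1=NE$.

(i) Suppose the third move is $\hh_a$. Then $F_3=E$ and $F_2$ is free. The flags $(F_3/U,F_4/U,\dots)$ determine $F_1$ generically, so they fill a variety $X'$ of dimension $3=d(a-2,2,2)$. This is a component for $V_U$, and is smooth by Proposition~\ref{a22}. After forgetting $F_2$, the variety $X$ is the closure of the graph of $E\mapsto NE$. This is the blow-up of $X'$ along the fibre of $X'\to\mP(L)$ over $\kappa$. The point $\kappa$ lies in the open orbit $\mP(L)\setminus\{\ell'\}$ of the connected centraliser. So this fibre is smooth, and hence so is $X$.

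(ii) Suppose the word continues with $\vv_1\hh_a$ and $NF_3\subset F_1$. Then $F_4=N^{-1}F_1$, the spaces $F_2,F_3$ are free, and $F_5=N^{-1}U$ and all later spaces are constant. So $X$ is a bundle of flag varieties over $\mP(U)$.

(iii) Suppose the word continues with $\vv_1\hh_a$ and generically $NF_3=F_2$. Then $F_4=F_3+\ell$ contains $E$, the space $F_3$ is free, and generically $F_2=NF_4$. As in (i), the flags $(E/U,F_4/U,F_5/U,\dots)$ fill a component $X'$ for $V_U$. Its word begins with $\vv_2\vv_1$, and $F_4/U\not\subset L$. By the proof of Proposition~\ref{a22}, $X'$ is the $\mP^1$-bundle $\mP(F_5/E)$ over $\Sigma=\Sigma_{a-2}$. By Lemma~\ref{sigma}, $E$ is a regular function of $F_5$. So after forgetting $F_3$, the variety $X$ is the closure of the graph of $(NE,NF_4)$ over $X'$.

Let $\widetilde\Sigma$ be the blow-up of $\Sigma$ at the point $E=K$. On it $F_1$ is regular, and $N$ induces a map of rank two bundles
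\[\varphi\colon F_5/E\longrightarrow E/F_1 .\]
We claim that $\det\varphi$ has a smooth reduced zero divisor. Let $E_0$ be the four-dimensional space with $E_0/U=E/U+\ell'$. It is regular on $\Sigma$, except at the single point $E/U=\ell'$ when $a=5$, which we may ignore when computing a divisor. The map $\varphi$ sends $E_0/E$ to $U/F_1$ and induces an isomorphism $F_5/E_0\to E/U$.

The determinant of $N\colon E_0/U\to U$ vanishes simply on the curve $R=\{K\subset E_0\}$. This is a line in $\Sigma_3=\mP^2$, or a fibre of $\Sigma\to\mP^1$ if $a\geq7$, and it passes through the point blown up. On $\widetilde\Sigma$ this determinant is the product of $E/U\to F_1$ and $E_0/E\to U/F_1$. The first factor vanishes simply on the exceptional curve. Hence the divisor of $\det\varphi$ is the strict transform of $R$, which proves the claim.

Locally we can therefore write $\varphi=\operatorname{diag}(1,c)$, where $c$ is a unit or a coordinate. The condition $\varphi(F_4/E)\subset F_2/F_1$ on the points $[x_0:x_1]\in\mP(F_5/E)$ and $[y_0:y_1]\in\mP(E/F_1)$ reads $x_0y_1=c\,x_1y_0$. It defines a smooth irreducible variety, which is the closure of the graph.
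\end{proof}

\subsection{The symplectic three-row shapes}

\begin{prop}\label{spthree}
The symplectic partitions $(a,2,2)$ and $(3,3,2)$ are smooth.
\end{prop}

\begin{proof}
For $(a,2,2)$ apply Lemma~\ref{column} to $(a+1,3,3)$.

Let $\la=(3,3,2)$ and $I=\im N^2$. If the word begins with $\vv_3$, then $F_1$ runs through the closed orbit $\mP(I)$ and has type $(2,2,2)$. So Lemma~\ref{closed}(2) applies. Otherwise the word begins with $\hh_2\vv_3$. Then $F_1$ is free and $F_2$ is a general plane in $K$. Put $U=F_2\cap I$. The space $V_U$ has type $(2,2,2)$, and its form $\beta_2$ defines a smooth conic in $\mP(N^{-1}U/U)$. The line $K/U$ is tangent to this conic at $I/U$, and $F_2/U$ is a point of this line.

If the word ends with $\hh_2\hh_2$, then $F_4=N^{-1}U$ and $F_3$ is free, so $X$ is a tower over $\mP(I)$. Otherwise $F_3/U$ is one of the two tangents through $F_2/U$, and $F_4$ is free. If $F_3=K$, then $X$ is clearly smooth. The second tangent is a regular function of the pair $(U,F_2)$. These pairs form the blow-up at $I$ of the projective plane of all $F_2\subset K$. On the exceptional curve the second tangent gives the constant space $K$. So $F_3$ descends to a regular function of $F_2$, and $X$ is smooth.
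\end{proof}

\section{Singular components}\label{S6}

\begin{lemma}\label{small}
Let $f\colon Y\to X$ be a birational morphism of irreducible projective varieties. Suppose that the points of $Y$ which are not alone in their fibre form a non-empty set of codimension at least two. Then $X$ is singular.
\end{lemma}

\begin{proof}
If $X$ is smooth, the fibres are connected by Zariski's main theorem. The set in question is then the exceptional locus of $f$. This has pure codimension one by van der Waerden's purity theorem \cite[II.4.4]{Sh}.
\end{proof}

\begin{prop}\label{singular}
None of the twelve partitions in Theorem~\ref{C} is smooth.
\end{prop}

\begin{proof}
In each of the cases (1)--(8) we define an irreducible projective variety $Y$ of tuples. A tuple consists of an auxiliary subspace $U$ and some members of an isotropic $N$-stable flag, all the other members being free. The map $f$ forgets $U$, and the formulas given for $U$ show that it is birational onto its image. The dimension of $Y$ and the dimension contributed by the free spaces add up to $d(\la)$. So $f(Y)$ is a component with its free spaces forgotten. As before, $K=\ker N$.

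\smallskip
(1) \emph{Orthogonal $(2,2,1^r)$ with $r=3,4$.} Let $Y$ consist of the pairs $U\subset F_2\subset K$, where $U$ is a line in $\im N$ and $F_2$ is isotropic. It is a bundle of irreducible quadric cones over $\mP^1$, of dimension $r$. We have $NU^\perp\subset U$, and $d(\la)=r+1+d(1^r)$. Now $U=F_2\cap\im N$ unless $F_2=\im N$, and over this point the fibre is a curve. Lemma~\ref{small} applies.

\smallskip
(2) \emph{Orthogonal $(3^s,2,2,1^r)$ with $(s,r)=(1,1),(1,2),(2,0)$.} Put $I=\im N^2$ and $J=K\cap\im N$, of dimensions $s$ and $s+2$. Let $U$ run through the $\mP^1$ of spaces strictly between $I$ and $J$. Each of them has type $(1^{s+r+2})$. Let $Y$ be the closure of the set of $(U,F_s,F_{s+2})$ with
\[0\neq NF_{s+2}\subset F_s\subset U\subset F_{s+2},\qquad F_{s+2}\text{ isotropic}.\]
Then $\dim Y=1+(s+r)+(s-1)$, which is $3,4,4$ in the three cases. The free spaces contribute $1,2,2$, and $d(\la)=4,6,6$.

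We have $U=F_s+I$ unless $F_s=I$, and $U=F_{s+2}\cap J$ unless $F_{s+2}=J$. So $f$ is injective away from the curve of triples $(U,I,J)$. This curve does lie in $Y$. To see this, let $F_{s+2}/U$ approach $J/U$ inside the quadric of $V_U$, in the direction of the middle vector of a Jordan block of size three. Then the line $NF_{s+2}$ tends to a line in $I$, so $F_s$ can be made to tend to $I$. Lemma~\ref{small} applies.

\smallskip
(3) \emph{Orthogonal $(4,4,3)$.} Let $U$ be a line in $I=\im N^3$. It has type $(3,3,3)$, and $\beta_3$ defines a smooth conic in $\mP(N^{-1}U/U)$. The line $K/U$ is tangent to it at $I/U$. For a point $E/U$ of the conic, $F_5=N^{-1}E$ is maximal isotropic. Let $Y$ be the closure of the set of $(U,F_2,F_3,F_5)$ with
\[E\subset F_3\subset N^{-1}U,\qquad F_3\neq K,\qquad F_2=F_3\cap K.\]
Then $\dim Y=3$, the spaces $F_1,F_4$ are free, and $d(\la)=5$.

We have $U=F_2\cap I$ unless $F_2=I$, and $U=NF_3$ unless $F_3=K$. Moreover $F_3=K$ forces $E=I$. So $f$ is injective away from the curve $(U,I,K,N^{-1}I)$, which it contracts. This curve lies in $Y$, as one sees by taking $E=I$ and letting $F_3$ tend to $K$. Lemma~\ref{small} applies.

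\smallskip
(4) \emph{Symplectic $(2,2,2,1,1)$.} Put $L=\im N$. Let $U$ be a point of the conic $\beta_2=0$ in $\mP(L)$, and let $T\subset L$ be its $\beta_2$-orthogonal. Then $T^\perp=N^{-1}U$. Let $Y$ be the closure of the set of $(U,F_2,F_4)$ with
\[U\subset F_2\subset K,\qquad F_2\neq T,\qquad F_2+T\subset F_4,\qquad F_4\text{ Lagrangian}.\]
Then $\dim Y=1+3+1$, the spaces $F_1,F_3$ are free, and $d(\la)=7$.

We have $U=F_2\cap L$ unless $F_2\subset L$, and $U=NF_4$ unless $L\subset F_4$. The locus $F_2\subset L\subset F_4$ has dimension three. On it $f$ is not injective, since a secant $F_2$ contains two points $U$ of the conic. Lemma~\ref{small} applies.

\smallskip
(5) \emph{Symplectic $(2,2,2,2)$.} Let $U$ be a point of the quadric $\beta_2=0$ in $\mP(K)$, and let $T\subset K$ be its $\beta_2$-orthogonal. Let $Y$ consist of the $(U,F_2,F_4)$ with $U\subset F_2\subset T\subset F_4$ and $F_4$ Lagrangian. Then $\dim Y=2+1+1$, the spaces $F_1,F_3$ are free, and $d(\la)=6$.

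We have $U=NF_4$ unless $F_4=K$, and $U$ is the radical of $\beta_2$ on $F_2$ unless $F_2$ is a line on the quadric. The locus where both exceptions occur has dimension two, and $f$ has one-dimensional fibres on it. Lemma~\ref{small} applies.

\smallskip
(6) \emph{Symplectic $(3,3,1^4)$.} Let $U$ be a line in $I=\im N^2$. Let $Y$ be the closure of the set of $(U,F_2,F_4)$ with
\[U\subset F_2\subset K,\qquad F_2\neq I,\qquad F_2+I\subset F_4\subset N^{-1}U,\qquad F_4\text{ isotropic}.\]
Then $\dim Y=1+4+2$. Since $NI^\perp=I$, the spaces $F_1,F_3,F_5$ are free, and $d(\la)=10$.

We have $U=F_2\cap I$ unless $F_2=I$, and $U=NF_4$ unless $F_4\subset K$. The triples with $F_2=I\subset F_4\subset K$ form a set of dimension four, on which $f$ has one-dimensional fibres. They lie in $Y$, as one sees by letting $F_2$ tend to $I$ inside $F_4$. Lemma~\ref{small} applies.

\smallskip
(7) \emph{Symplectic $(4,3,3)$.} Let $U$ be a plane between $\ell=\im N^3$ and $K$. It has type $(2,2,2)$, so there is a smooth conic in $\mP(N^{-1}U/U)$. The point $K/U$ lies on it, with tangent line $N^{-1}\ell/U$. If $F_4/U$ is any tangent line, then $F_4$ has type $(1,1)$. Let $Y$ be the closure of the set of $(U,F_1,F_3,F_4)$ with
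\[F_4/U\text{ tangent},\qquad U\subset F_3\subset F_4,\qquad F_3\neq K,\qquad F_1=NF_3.\]
Then $\dim Y=3$, the spaces $F_2,F_5$ are free, and $d(\la)=5$.

We have $U=F_1+\ell$ unless $F_1=\ell$, and $U=F_3\cap K$ unless $F_3=K$. Moreover $F_3=K$ forces $F_4=N^{-1}\ell$. So $f$ is injective away from the curve $(U,\ell,K,N^{-1}\ell)$, which it contracts. This curve lies in $Y$, as one sees by letting $F_3$ tend to $K$ inside $N^{-1}\ell$. Lemma~\ref{small} applies.

\smallskip
(8) \emph{Symplectic $(4,4,2)$.} The plane $I=\im N^3$ has type $(2,2,2)$, so there is a smooth conic in $\mP(N^{-1}I/I)$. The point $K/I$ is not on it. Hence $N$ maps the conic two-to-one onto $\mP(I)$. Let $U/I$ be a point of the conic and $T/I$ its tangent line. Then $V_U$ has type $(2,1,1)$, with kernel $N^{-1}U/U$ and image $T/U$. Let $Y$ be the closure of the set of $(U,F_1,F_2,F_4,F_5)$ with
\[F_1=NU\subset F_2\subset U\subset F_4\subset N^{-1}F_2,\qquad F_4\neq T,\qquad F_5=F_4+T.\]
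Then $\dim Y=3$, the space $F_3$ is free, and $d(\la)=4$.

The map $f$ is finite, since $F_1$ leaves at most two choices for $U$. It is birational, since generically $U=F_2+I$. For general $F_1$, both choices of $U$ are compatible with
\[F_2=I,\qquad F_4=N^{-1}F_1,\qquad F_5=N^{-1}I.\]
So $f$ is not injective, and $f(Y)$ is not normal.

\smallskip
Finally, the orthogonal partition $(5,4,4)$ is not smooth by (7) and Lemma~\ref{column}.
\end{proof}

\section{Proofs of the main theorems}\label{S7}

\subsection{Reduction to the twelve shapes}
Let $c\geq1$ be single. Then all parts larger than $c$ can be lowered to $c$ by moves which leave the other parts unchanged. Indeed, let $j$ be the smallest part larger than $c$. If it is repeated, apply $\vv_j$. If not, $j$ is single, so $j\geq c+2$ and $j-1$ is not a part; apply $\hh_j$. We call this procedure \emph{trimming at $c$}.

\begin{lemma}\label{reduce}
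Every Jordan type not listed in Theorem~\ref{A} can be reduced by moves to one listed in Theorem~\ref{C}.
\end{lemma}

\begin{proof}
Such a type $\la$ has at least three rows, and $\la_2\geq2$.

\emph{Orthogonal, three rows.} Here $\la_2\geq4$ and $\la_3\geq3$. Trimming at $5$ gives $(4,4,3)$, $(5,5,3)$, $(5,4,4)$ or $(5,5,5)$. The move $\vv_5$ takes the second of these to the first, and the fourth to the third.

\emph{Orthogonal, four rows.} Here $\la_3\geq2$ and $\la\neq(2,2,2,2)$. Trimming at $3$ gives $(3,2,2,1)$, $(3,3,2,2)$, $(3,3,3,1)$ or $(3,3,3,3)$. The move $\vv_3$ takes the last two to the first two.

\emph{Orthogonal, at least five rows.} Trim at $3$. Then apply $\vv_3$ until at most one part $3$ remains, and $\vv_2$ until exactly two parts $2$ remain. The number of rows is unchanged, so we reach $(2,2,1^r)$ with $r\geq3$ or $(3,2,2,1^r)$ with $r\geq2$. Now apply $\vv_1$ as often as needed.

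\emph{Symplectic, three rows.} Here $\la_2\geq4$ and $\la_3\geq2$, or $\la_3\geq3$. Trimming at $4$ gives $(4,4,2)$, $(4,3,3)$ or $(4,4,4)$. The move $\hh_4$ takes the last to the first.

\emph{Symplectic, at least four rows.} If $\la_3\geq2$, trim at $2$ to get $(2^s,1^r)$ with $s\geq3$. For $s=3$, moves $\vv_1$ lead to $(2,2,2,1,1)$. For $s\geq4$, moves $\vv_1$ followed by moves $\hh_2$ lead to $(2,2,2,2)$. If $\la_3=1$, then $\la=(a,b,1^r)$ with $b\geq3$ and $r\geq4$. Trimming at $4$ and applying $\vv_4$ if necessary gives $(3,3,1^r)$, which reduces to $(3,3,1^4)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{C} and of Corollary~\ref{D}]
The types in Theorem~\ref{A} are smooth by Section~\ref{S3} and Propositions~\ref{plus}, \ref{hooks}, \ref{a22}, \ref{a33} and~\ref{spthree}. Every other type reduces to one in Theorem~\ref{C}, by Lemma~\ref{reduce}. A type admitting such a reduction is not smooth, by Proposition~\ref{singular} and Lemma~\ref{closed}(1). This proves both theorems.

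Moves do not increase $d(\la)$. In the order of Theorem~\ref{C}, the values of $d$ are $5,7,4,6,6,5,6$ in the orthogonal case and $7,6,10,4,5$ in the symplectic case. The corollary follows.
\end{proof}

\subsection{Iterated $\mP^1$-bundles}

\begin{proof}[Proof of Theorem~\ref{B}]
For at most two rows the components are towers by Section~\ref{S3}.

For the orthogonal types $(a,b,1)$ and $(a,1,1,1)$ we use Section~\ref{S4}, where necessarily $b'=1$. If $a'=1$, the component is a bundle over a tower with fibre a conic or $\mP^1\times\mP^1$. In the second case the base is a point. Otherwise we are in Case III.

For $(a,1,1,1)$ the base $Y$ is a point, so $\overline X=Q$ is a conic. For $(a,b,1)$ the divisor $D$ is empty, so again $\overline X=Q$. If $x_{p-1}$ is constant, then $Q\cong Y$. If not, $Q$ is obtained from $Y$ by replacing the stage which chooses $x_{p-1}$ by its double cover branched along $q=0$, and pulling back the later stages. This double cover is a smooth conic bundle. So $X$ is a tower in all these cases.

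For the symplectic type $(a,1,1)$, let move $k+1$ be $\vv_1$, and let $u_1,\dots,u_a$ be a basis of the long block as before. Then $F_1,\dots,F_k$ are constant and $F_{k+1}$ is free. For $i\geq k+2$ we have $F_i=\langle u_1,\dots,u_{i-1},m\rangle$, where $m$ varies in the plane spanned by the two short blocks. So $X$ is a $\mP^1$-bundle over $\mP^1$.

For the converse, note that every irreducible closed subvariety of positive dimension in a tower has a non-constant morphism to $\mP^1$. One obtains it from the first stage at which its image is not a point. The flag varieties of $\mathrm{SL}_3$ and $\mathrm{Sp}_4$ have no such morphism, since on them every non-zero nef class has non-zero square.

If $\ker N$ contains an isotropic subspace of dimension three, then $\cF_N$ contains the flag variety of $\mathrm{SL}_3$, so some component is not a tower. Let $r$ be the number of parts equal to $1$, and $s$ the number of other parts. The largest isotropic subspaces of $\ker N$ have dimension $s+\lfloor r/2\rfloor$. This is at most two only for the types in Theorem~\ref{B}, the symplectic type $(1^4)$ and the orthogonal type $(1^5)$. For the last two, $\cF_N$ is the flag variety of $\mathrm{Sp}_4$.
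\end{proof}

\end{document}
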